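\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Magnetic $AdS_3$ spacetimes and wrapped M5 branes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study supersymmetric $AdS_3$ solutions of eleven-dimensional supergravity with purely magnetic flux and a smooth compact internal space, imposing no projections on the Killing spinors. We prove that the supersymmetry is always chiral. We then prove that an $\cN=(2,0)$ solution belongs locally to the class associated with M5-branes on co-associative cycles, unless the stabiliser of its Killing spinors is $G_2$ at one point and $SU(4)$ at another. In particular, the only such solution associated with K\"ahler four-cycles in Calabi--Yau four-folds is, locally, $AdS_3\times S^2\times CY_3$. The exception cannot be removed. We construct a two-parameter family of smooth warped solutions on $S^2\times S^2\times T^4$, with exactly $\cN=(2,0)$ supersymmetry, that lies in neither wrapped-brane class.
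\end{abstract}

\section{Introduction}

A supersymmetric $AdS$ solution of M-theory with compact internal space should define a superconformal field theory \cite{mald}. If the four-form has no electric part, the natural candidates for that theory come from M5-branes on calibrated cycles. Gauntlett, Mac Conamhna, Mateos and Waldram \cite{gmmw} characterised the local $AdS$ geometries of this kind by requiring the Killing spinors to obey the projections of a wrapped probe brane. They asked whether this requirement loses any solutions. In this paper we answer the question for $AdS_3$ solutions with extended supersymmetry and compact internal space.

In higher dimensions the wrapped-brane classes have turned out to be general. See \cite{gmsw,llm,owy} for $AdS_5$, and \cite{gmmw,gmps} for $AdS_4$ with $\cN=1$ and $\cN=2$. For $AdS_3$ with $\cN=(2,0)$, the concluding section of \cite{gmmw} suggests that the co-associative class may be general. It also raises the alternative that K\"ahler four-cycles in Calabi--Yau four-folds supply further magnetic solutions.

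The local theory of $AdS_3$ solutions is now well developed. The conditions for minimal supersymmetry are in \cite{ms}, those for branes in eight-manifolds in \cite{fmo}, those for $\cN=(1,1)$ in \cite{cm}, and the general $\cN=(2,0)$ conditions in \cite{ash}. These do not say which classes contain compact solutions. Global results have been obtained for particular topologies or symmetric ans\"atze \cite{gkw,gmmw2,mns,mg}. The closest to ours is the work of Kelekci et al.\ \cite{kel}, who assume eight supercharges, an $S^2$ factor and an $SU(2)$ structure. They find the solution $AdS_3\times S^2\times CY_3$ of \cite{msw} and a magnetic family $AdS_3\times S^2\times S^2\times CY_2$, whose $T^4$ case appeared in \cite{bps}. They also point out that this family is absent from \cite{gmmw}.

We assume only four supercharges and no isometries. Our main result is that the co-associative class is complete among compact magnetic solutions whose spinors have the same stabiliser everywhere, as they do in any wrapped-brane geometry. It is enough for the stabiliser to avoid either $G_2$ or $SU(4)$. We show that this is sharp by constructing regular solutions that have exactly four supercharges and whose stabiliser takes both values. We also prove that there are no compact non-chiral solutions. Finally, we prove that the generic $\cN=(4,0)$ class of \cite{gmmw}, where only singular examples were found, has no smooth compact members.

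The proofs rest on two observations. Without electric flux the four-form has zero square, so its self-dual and anti-self-dual parts have equal norm. This gives a maximum principle for the warp factor. In addition, the squares of the scalar bilinears obey a common linear elliptic equation, which controls their zero sets. Maximum principles were used for a different purpose, the counting of Killing spinors in $AdS$ backgrounds, in \cite{gp}. Our new solutions use the deformation technique of Lunin and Maldacena \cite{lm}.

Section 2 sets up the problem and states the results. Section 3 derives the supersymmetry conditions we need and relates them to wrapped branes. Section 4 classifies the unwarped solutions, and sections 5 and 6 contain the global arguments. The new solutions are in section 7, and section 8 concludes. Appendix A finds the Killing spinors of the product solutions, and appendix B gives checks of the new solutions.

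\section{Magnetic $AdS_3$ spacetimes}

We consider smooth solutions of classical eleven-dimensional supergravity of the form
\begin{equation}
\dd s^2=\ee^{2\Delta}\left[\dd s^2(AdS_3)+\dd s^2(M)\right],\qquad G=\ee^{3\Delta}F .
\end{equation}
Here $AdS_3$ has unit radius, $M$ is a connected spin eight-manifold without boundary, and $\Delta$ and $F$ are a function and a four-form on $M$. Write $|F|^2=\frac1{4!}F_{mnpq}F^{mnpq}$ and
\begin{equation}
\cL=\nabla^2+9\nabla\Delta\cdot\nabla .
\end{equation}
The field equations include
\begin{equation}\label{eom}
F\wedge F=0,\qquad \cL\Delta=\tfrac16|F|^2-2 .
\end{equation}

We take $\gamma_1,\dots,\gamma_8$ and $\gamma_9=\gamma_1\cdots\gamma_8$ real and symmetric, and denote the eigenbundles of $\gamma_9$ by $S^\pm$. The eleven-dimensional Killing spinors are spanned by products $\ee^{\Delta/2}\psi\otimes\chi$, where $\psi$ is a Killing spinor of $AdS_3$. For one chirality of the dual supercharges, the real spinor $\chi$ obeys \cite{ms,ash}
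\begin{equation}\label{kse}
\nabla_m\chi=-\tfrac1{24}F_{mnpq}\gamma^{npq}\chi+\tfrac12\gamma_m\gamma_9\chi,\qquad
\slashed F\chi=6(\slashed\partial\Delta+\gamma_9)\chi ,
\end{equation}
with $\slashed F=\frac1{4!}F_{mnpq}\gamma^{mnpq}$. For the other chirality one replaces $\gamma_9$ by $-\gamma_9$. We write $\cN=(n_+,n_-)$ for the numbers of solutions of the two systems, and orient $M$ so that $n_+\ge n_-$. By a Killing spinor we mean a solution of \eqref{kse}. Killing spinors have constant norm, and we take them orthonormal.

A unit spinor defines a vector $v_A(\chi)=\chi^T\gamma_A\chi$, $A=1,\dots,9$. The $Spin(9)$ Fierz identity gives
\begin{equation}\label{fierz}
|v|=1,\qquad v^A\gamma_A\chi=\chi .
\end{equation}
For two Killing spinors we define a function $\beta:M\to[0,\pi/2]$ by
\begin{equation}
\cos2\beta=v(\chi_1)\cdot v(\chi_2).
\end{equation}
It determines the stabiliser of the pair in $Spin(9)$, as in Table \ref{tab}. This stratification is studied in \cite{bl}. The ninth direction is the $AdS$ radial direction, so these are the groups that appear in the wrapped-brane description.

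\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
angle & stabiliser & wrapped M5-brane\\
\hline
$\beta=\pi/2$ & $G_2$ & co-associative cycle\\
$0<\beta<\pi/2$ & $SU(3)$ & \\
$\beta=0$ & $SU(4)$ & K\"ahler four-cycle in $CY_4$\\
\hline
\end{tabular}
\caption{Pairs of Killing spinors of the same chirality}
\label{tab}
\end{table}

We will prove the following statements. In (I)--(III), $M$ is compact.

\begin{itemize}
\item[(I)] \emph{For any pair of Killing spinors exactly one of the following holds.}
\begin{itemize}
\item[(a)] \emph{$\beta\equiv\pi/2$, and the solution is in the co-associative class of \cite{gmmw}.}
\item[(b)] \emph{$\beta$ is a constant less than $\pi/2$, and the solution is locally $AdS_3\times S^2\times CY_3$.}
\item[(c)] \emph{$\beta$ takes both of the values $0$ and $\pi/2$.}
\end{itemize}
\item[(II)] \emph{The supersymmetry is chiral, that is, $n_-=0$.}
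\item[(III)] \emph{If $n_+\ge3$, the solution is locally $AdS_3\times S^2\times CY_3$ or $AdS_3\times S^2\times S^2\times CY_2$.}
\item[(IV)] \emph{Case (c) contains a two-parameter family of smooth compact solutions with non-constant warp factor and exactly $\cN=(2,0)$ supersymmetry.}
\end{itemize}
The solution in case (b) is locally co-associative for a different pair of spinors \cite[section 9.2]{gmmw}. So only case (c) can leave that class.

We use two standard facts from analysis. The first is Hopf's strong maximum principle \cite[Theorem 3.5]{gt}: if $\nabla^2f+b\cdot\nabla f\ge0$ on a connected open set, with $b$ locally bounded, and $f$ attains its maximum there, then $f$ is constant. The second is that smooth solutions are real analytic, because the field equations on $M$ form an elliptic system in harmonic coordinates for the Einstein-frame metric, as in \cite{dk}. Killing spinors are then analytic too.

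\section{Supersymmetry conditions}

\subsection{Scalar bilinears}

It is convenient to encode the flux in the symmetric matrix
\begin{equation}
Q=\tfrac18(\slashed F+2\gamma_9),
\end{equation}
which preserves $S^\pm$. Since $\frac16F_{mnpq}\gamma^{npq}=\frac12[\gamma_m,\slashed F]$, equations \eqref{kse} are equivalent to
\begin{equation}\label{Qeq}
Q\chi=\gamma_9\chi+\tfrac34\slashed\partial\Delta\,\chi,\qquad
\nabla_m\chi=Q\gamma_m\chi-\tfrac34\gamma_m\slashed\partial\Delta\,\chi .
\end{equation}
Define $\sigma(\chi)=\ee^{3\Delta}\chi^T\gamma_9\chi$. Differentiating with the second equation and simplifying with the first gives
\begin{equation}\label{dsigma}
\nabla_m\sigma=2\ee^{3\Delta}v_m,\qquad
\tfrac12\nabla_mv_n=\chi^T\gamma_nQ\gamma_m\chi-\tfrac34\chi^T\gamma_n\gamma_m\slashed\partial\Delta\,\chi .
\end{equation}
In eight dimensions $\gamma^m\slashed F\gamma_m=0$. The trace of the second equation is therefore $\nabla^mv_m+12v^m\partial_m\Delta=-4v_9$, or
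\begin{equation}\label{eigen}
\cL\sigma=-8\sigma .
\end{equation}
These are special cases of the bilinear equations of \cite{ms,ash}. At a point where $\dd\Delta=0$ they also give
\begin{equation}\label{hess}
\nabla_m\nabla_n\sigma=4\ee^{3\Delta}(\gamma_n\chi)^TQ(\gamma_m\chi).
\end{equation}

For functions on $M$ put $\langle f,h\rangle=fh+\frac14\nabla f\cdot\nabla h$. Then $|v|=1$ reads $\langle\sigma,\sigma\rangle=\ee^{6\Delta}$. Given two Killing spinors, define $u$ and $w=w_1+\ii w_2$ by
\begin{equation}
\sigma(\cos\alpha\,\chi_1+\sin\alpha\,\chi_2)=u+w_1\cos2\alpha+w_2\sin2\alpha .
\end{equation}
Both obey \eqref{eigen}. Imposing $\langle\sigma,\sigma\rangle=\ee^{6\Delta}$ for every $\alpha$ gives
\begin{equation}\label{orth}
\langle u,u\rangle=U^2,\qquad \langle u,w_a\rangle=0,\qquad \langle w_a,w_b\rangle=W^2\delta_{ab},
\end{equation}
where $U=\ee^{3\Delta}\cos\beta$ and $W=\ee^{3\Delta}\sin\beta$. Thus $\beta=\pi/2$ exactly where $u$ and $\dd u$ vanish, and $\beta=0$ exactly where $w$ and $\dd w$ vanish.

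Let $R=|w|$. Where $R\neq0$, \eqref{orth} gives $\nabla\log w\cdot\nabla\log w=-4$, so that $\cL\log w=-4$. Hence
\begin{equation}\label{Rid}
\nabla u\cdot\nabla R=-4uR,\qquad |\nabla R|^2=4(W^2-R^2),\qquad \cL\log R=-4 .
\end{equation}

\subsection{The warp factor}

We have $\tr\slashed F^2=16|F|^2$, while $\tr\gamma_9\slashed F^2$ is proportional to $F\wedge F$. By \eqref{eom},
\begin{equation}\label{traces}
\tr_{S^+}\slashed F^2=\tr_{S^-}\slashed F^2=8|F|^2 .
\end{equation}
Since $\slashed F$ is traceless on each of $S^\pm$, the equation for $\Delta$ can be written in two ways:
\begin{equation}\label{warp}
\tfrac34\cL\Delta=\tr_{S^+}Q^2-2=\tr_{S^-}Q^2-2 .
\end{equation}

\subsection{Relation to wrapped-brane spacetimes}\label{rel}

Write $\dd s^2(AdS_3)=\ee^{-2r}\dd s^2(\mathbb R^{1,1})+\dd r^2$, so that the warp factor of \cite{gmmw} is $L=\ee^{2r-2\Delta}$. On Poincar\'e Killing spinors the radial gamma matrix acts as $\pm\gamma_9$. The vector $v(\chi)$ is then the overall transverse one-form of \cite[section 4]{gmmw}, and the sign is fixed by the calibration condition $\dd(L^{-1}v)=0$. By \eqref{dsigma},
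\begin{equation}\label{vy}
v=\ee^{\Delta}(v_m\dd x^m-v_9\dd r)=\tfrac12L\,\dd(\ee^{-2r}\sigma).
\end{equation}

If $\beta\equiv0$, both spinors have eigenvalue $+1$ under $v^A(\chi_1)\gamma_A$. These are the projections for a K\"ahler four-cycle in a four-fold. If $\beta\equiv\pi/2$, they have opposite eigenvalues. As $Spin(8)$ is transitive on pairs of unit spinors of opposite chirality, a frame then exists in which they obey the co-associative projections.

In the second case \eqref{vy} shows that the transverse coordinates are $y_1+\ii y_2=\frac12\ee^{-2r}w$. The polar angle $\arg w$ does not depend on $r$, so $\dd r$ projects onto the radial direction of the transverse plane. It does so at an angle with cosine $\ee^{-3\Delta}R$, which is also independent of $r$. These are the two further assumptions made in \cite[section 5]{gmmw}. Hence $\beta\equiv\pi/2$, or equivalently $u\equiv0$, defines exactly the co-associative class, in agreement with \cite[section 4.5]{ash}.

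\section{Unwarped spacetimes}\label{unwarped}

In this section we show that a solution with constant $\Delta$ and two Killing spinors is locally one of the two products in (III). Compactness is not needed. We scale so that $\Delta=0$, and write $\chi_i=\chi_i^++\chi_i^-$ with $\chi_i^\pm\in S^\pm$.

The spinors $\chi_1^-,\chi_2^-$ are linearly dependent exactly where some unit combination of the $\chi_i$ has $\sigma=1$, that is, where $u+R=1$. This cannot hold on an open set. If $R$ vanished throughout such a set, $u=1$ would contradict \eqref{eigen}. Otherwise restrict to $R>0$. There \eqref{Rid} gives $|\nabla R|^2=4uR$ and so $\cL R=4u-4R$. But also $\cL R=-\cL u=8u$, so that $u+R=0$, a contradiction. The same argument with $u\to-u$ applies to $\chi_1^+,\chi_2^+$. Thus on a dense open set the $\chi_i^\pm$ span two-planes $E^\pm\subset S^\pm$.

By \eqref{Qeq}, $Q=\pm1$ on $E^\pm$. By \eqref{warp}, $\tr_{S^\pm}Q^2=2$. All other eigenvalues of $Q$ therefore vanish, and
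\begin{equation}\label{proj}
Q=\Pi^+-\Pi^- ,
\end{equation}
where $\Pi^\pm$ is the orthogonal projector onto $E^\pm$. Now \eqref{Qeq} shows that $\nabla_m\chi_i^\pm\in E^\pm$. So $E^\pm$ are parallel, and by continuity $Q$ is parallel on all of $M$.

A two-plane $E^\pm$ defines, up to sign, an orthogonal complex structure $I_\pm$ with K\"ahler form $\omega_\pm$. The form $\frac12\omega_\pm\wedge\omega_\pm$ acts as $-6$ on $E^\pm$, as $2$ on its complement in $S^\pm$, and as zero on $S^\mp$. Comparing with \eqref{proj},
\begin{equation}
F=\tfrac12(\omega_-\wedge\omega_--\omega_+\wedge\omega_+).
\end{equation}

The complex structures $I_\pm$ induce opposite orientations. To put them in normal form, diagonalise $I_+I_-+I_-I_+$, which commutes with both. Eigenspaces with eigenvalue other than $\pm2$ are quaternionic, and $I_\pm$ orient them alike. The subspace where $I_+=-I_-$ thus has odd complex dimension, and so does the subspace where $I_+=I_-$. Remove a complex line from each, with area forms $\vol_1$ and $\vol_2$. On the remaining $\mathbb R^4$, both $\omega_\pm$ are self-dual for a common orientation. Therefore
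\begin{equation}\label{omegas}
\omega_\pm=(\vol_2+\sqrt{a_1}J_1)\mp(\vol_1+\sqrt{a_2}J_2),\qquad a_1+a_2=1,
\end{equation}
where the $a_i\ge0$ are constants and $J_1,J_2$ are two members of a standard self-dual triple. Both brackets are parallel, and
\begin{equation}\label{F0}
F=2\left(\vol_1\wedge\vol_2+\sqrt{a_1}\,\vol_1\wedge J_1+\sqrt{a_2}\,\vol_2\wedge J_2\right).
\end{equation}
The internal Einstein equation is $R_{mn}=\frac1{12}F_{mpqr}F_n{}^{pqr}-2g_{mn}$. It gives Ricci eigenvalue $4a_i$ on the plane of $\vol_i$, and zero on $\mathbb R^4$.

If $a_1a_2\ne0$, the two planes are the kernels of the brackets in \eqref{omegas}, so they are parallel, as are $J_1$ and $J_2$. Then $M$ is locally $S^2\times S^2\times CY_2$, with spheres of curvature $4a_i$. If instead, say, $a_2=0$, then $M$ is locally $S^2\times CY_3$, with K\"ahler form $\vol_2+J_1$. These are the solutions of \cite{kel} and \cite{msw}.

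Appendix A shows that each product has four Killing spinors. It also shows that, for every pair, $\beta$ is constant on $S^2\times CY_3$ and attains the value $\pi/2$ on $S^2\times S^2\times CY_2$.

\section{Compact internal spaces}\label{compact}

In this section and the next, $M$ is compact.

\subsection{Maxima of the warp factor}\label{maxwarp}

Let $\Delta$ attain its maximum at $x$, and suppose that two Killing spinors have $\chi_1^+,\chi_2^+$ independent at $x$. We claim that $\Delta$ is constant.

Equation \eqref{Qeq} gives $Q\chi_i^+=\chi_i^++\frac34\slashed\partial\Delta\,\chi_i^-$. Orthonormalising the $\chi_i^+$ near $x$ yields spinors $e_1,e_2$ with $|Qe_i-e_i|\le C|\dd\Delta|$ for some constant $C$. Hence $|Qe_i|^2\ge1-2C|\dd\Delta|$, and \eqref{warp} gives
\begin{equation}
\tfrac34\cL\Delta\ge-4C|\dd\Delta|
\end{equation}
near $x$. The right-hand side has the form $b\cdot\nabla\Delta$ with $b$ bounded. By the maximum principle $\Delta$ is constant near $x$, and by analyticity it is constant everywhere. The second form of \eqref{warp} gives the same conclusion if $\chi_1^-,\chi_2^-$ are independent at $x$.

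If neither pair is independent, one unit combination of the $\chi_i$ lies in $S^+$ at $x$ and an orthogonal one lies in $S^-$. Their vectors $v$ are opposite and point along the ninth direction. We have shown:
\begin{quote}
\emph{Either $\Delta$ is constant, or $\beta=\pi/2$ and $R=\ee^{3\Delta}$ at every maximum of $\Delta$.}
\end{quote}

\subsection{Spacetimes with no $G_2$ points}\label{noG2}

Suppose that $\beta<\pi/2$ everywhere. Then $\Delta$ is constant, and section \ref{unwarped} applies. The universal cover of $M$ cannot be $S^2\times S^2\times CY_2$, on which $\beta$ reaches $\pi/2$. So we are in case (b) of (I).

Taking $\beta\equiv0$ settles the question of \cite{gmmw} about K\"ahler four-cycles in Calabi--Yau four-folds. Every smooth compact solution in that class carries electric flux, unless it is locally $AdS_3\times S^2\times CY_3$.

\subsection{Three or more Killing spinors}

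Three Killing spinors span a three-dimensional subspace of $S^+\oplus S^-$ at each point, so one of its two projections has rank at least two. By section \ref{maxwarp}, $\Delta$ is constant. Together with section \ref{unwarped} this proves (III).

The argument needs the spinors only on the universal cover, to which local Killing spinors extend by analyticity. It therefore applies to any compact solution that lies locally in the $\cN=(4,0)$ class of \cite[section 6.2]{gmmw}. In that class $G$ has the area form of an $S^2$ as a factor, which is not true of \eqref{F0} when $a_1a_2\ne0$. This leaves $S^2\times CY_3$, where every $\sigma$ is a function on $S^2$ alone. By \eqref{vy} the three overall transverse directions are then spanned by $S^2$ and the $AdS$ radial direction. So the branch of \cite{gmmw} with a generic radial direction has no smooth compact solutions.

\subsection{Non-chiral supersymmetry}

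Suppose that a unit spinor $\chi$ solves \eqref{kse}, and that a unit spinor $\tilde\chi$ solves it with $\gamma_9\to-\gamma_9$. Put $h=\tilde\chi^T\chi$. The differential equations give $\nabla_mh=\tilde\chi^T\gamma_m\gamma_9\chi$. Evaluating $\tilde\chi^T\gamma_9\slashed F\chi$ with $\slashed F$ acting first to the right and then to the left gives
\begin{equation}
6(h-\nabla\Delta\cdot\nabla h)=-6(h-\nabla\Delta\cdot\nabla h).
\end{equation}
So $h$ vanishes at its maximum and at its minimum, and hence everywhere. It follows that $\gamma_9\tilde\chi$ is orthogonal to all nine spinors $\gamma_A\chi$. By \eqref{fierz} their span contains the $-1$ eigenspace of $v^A(\chi)\gamma_A$. Thus $\gamma_9\tilde\chi$ lies in the $+1$ eigenspace and $v(\gamma_9\tilde\chi)=v(\chi)$. In particular
\begin{equation}\label{same}
\tilde\chi^T\gamma_9\tilde\chi=\chi^T\gamma_9\chi .
\end{equation}

By \eqref{eigen}, $\sigma=\sigma(\chi)$ has zero mean with respect to $\ee^{9\Delta}\vol_M$. It is not identically zero, so its maximum is positive. At a maximum $v_m=0$, so $v_9=1$, and by \eqref{same} both $\chi$ and $\tilde\chi$ lie in $S^+$. Moreover $\sigma\le\ee^{3\Delta}$ everywhere, with equality at this point, so $\dd\Delta=0$ there. The algebraic equations now say that $\slashed F$ has eigenvalues $6$ and $-6$ on $S^+$. Hence
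\begin{equation}
\tr_{S^+}\slashed F^2\ge72 .
\end{equation}

The spinors $\gamma_m\chi$ form a basis of $S^-$, so \eqref{hess} gives $\slashed F-2\le0$ on $S^-$. For $\tilde\chi$, formula \eqref{hess} holds with $\gamma_9\to-\gamma_9$. By \eqref{same} the corresponding function is $-\sigma$, which is at a minimum, so $\slashed F+2\ge0$ on $S^-$. Hence
\begin{equation}
\tr_{S^-}\slashed F^2\le32 .
\end{equation}
This contradicts \eqref{traces} and proves (II).

\section{Spacetimes with no $SU(4)$ points}\label{noSU4}

We now assume that $\beta>0$ everywhere and that $u\not\equiv0$, and prove that $U$ and $W$ are positive constants. Then $\beta<\pi/2$, and section \ref{noG2} puts the solution in case (b). Together with sections \ref{rel} and \ref{noG2}, this will complete the proof of (I).

\paragraph{The zero set of $w$}
Since $W>0$, \eqref{orth} shows that $\nabla w_1$ and $\nabla w_2$ are non-zero and orthogonal on $Z=\{w=0\}$. So $Z$ is a compact submanifold of codimension two, with unit normals $\nu_a\propto\nabla w_a$. The identity $\nabla u\cdot\nabla w_a=-4uw_a$ shows that $\nabla u$ is tangent to $Z$. Differentiating it gives, on $Z$,
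\begin{equation}\label{normal}
\nabla\nabla u(\nu_a,\nu_b)=-4u\,\delta_{ab}+(\text{terms linear in }\nabla u),
\end{equation}
with smooth coefficients. The equation $\cL u=-8u$ thus restricts to an equation $\nabla_Z^2u+b\cdot\nabla_Zu=0$. By the maximum principle $u$ is constant on each component of $Z$.

None of these constants is zero. Along the flow of $-\nabla R^2$, \eqref{Rid} gives
\begin{equation}
\frac{\dd R^2}{\dd t}=-16R^2(W^2-R^2),\qquad \frac{\dd u}{\dd t}=8R^2u .
\end{equation}
Points near a component of $Z$ flow into it, and $|u|$ does not decrease on the way. If $u$ vanished on the component it would vanish nearby, and hence everywhere by analyticity.

\paragraph{A nodal domain of $u$}
The function $u$ has zero weighted mean, so it changes sign. Let $D$ be a component of $\{u>0\}$. By \eqref{orth}, the critical points of $u$ in $D$ lie on $Z$. By \eqref{normal}, each component of $Z\cap D$ is a local maximum of $u$, non-degenerate in the normal directions. Every ascending gradient line in $D$ therefore ends on one of these components, and their basins are open and disjoint. Since $D$ is connected there is exactly one component. We call it $Z_0$, and let $p>0$ be the value of $u$ on it.

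For $0<t<p$ the level sets $D\cap\{u=t\}$ are all diffeomorphic to the normal circle bundle of $Z_0$. In particular they are connected.

The boundary $\partial D$ does not meet $Z$, so $q=\min_{\partial D}R$ is positive. Define
\begin{equation}
\Psi=\frac{u^2}{p^2}+\frac{R^2}{q^2}.
\end{equation}
From \eqref{eigen}, \eqref{orth} and \eqref{Rid} we find
\begin{equation}\label{dPsi}
\nabla\Psi\cdot\nabla u=8u\Big(\frac{U^2}{p^2}-\Psi\Big),\qquad
\nabla\Psi\cdot\nabla R=8R\Big(\frac{W^2}{q^2}-\Psi\Big),
\end{equation}
and, on $D\setminus Z_0$,
\begin{equation}\label{harm}
\cL\Psi=\frac{8U^2}{p^2}+\frac{16W^2}{q^2}-24\Psi=\nabla\log(uR^2)\cdot\nabla\Psi .
\end{equation}
So $\Psi$ attains its extrema over $\bar D$ on $Z_0\cup\partial D$. We have $\Psi=1$ on $Z_0$ and $\Psi\ge1$ on $\partial D$. Therefore
\begin{equation}\label{lower}
\Psi\ge1\quad\text{on }\bar D .
\end{equation}
We will obtain the opposite inequality by showing that
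\begin{equation}
\cC=\{x\in\partial D:R(x)=q\}
\end{equation}
is the whole of $\partial D$. This takes some care, because $\partial D$ is not yet known to be smooth.

\paragraph{The set $\cC$ contains a regular point}
Suppose that $U=0$ on all of $\cC$. By compactness there is an $\epsilon\in(0,p)$ such that $U^2<p^2/2$ on
\[
B=\bar D\cap\{u\le\epsilon,\ R\le q+\epsilon\}.
\]
On $B$ we have $|\nabla u|^2\le4U^2<2p^2$. Along a gradient line of $u$ in $B\cap D$, \eqref{dPsi} and \eqref{lower} then give
\begin{equation}
\frac{\dd\Psi}{\dd u}=\frac{8u}{|\nabla u|^2}\Big(\frac{U^2}{p^2}-\Psi\Big)\le-\frac{2u}{p^2}.
\end{equation}
By \eqref{Rid}, $R$ decreases along such a line, so the line stays in $B$ until $u=\epsilon$. Start it at points $x_j\in D$ tending to a point of $\cC$. The final value of $\Psi$ is at most $\Psi(x_j)-(\epsilon^2-u(x_j)^2)/p^2$, which tends to $1-\epsilon^2/p^2$. This contradicts \eqref{lower}. Hence $\cC'=\cC\cap\{U\neq0\}$ is not empty.

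\paragraph{The set $\cC'$ is the whole boundary}
Let $x\in\cC'$. Near $x$ the set $\{u=0\}$ is a smooth hypersurface $H$, which coincides there with $\partial D$. Following the gradient line from $x$ into $D$, \eqref{dPsi} and \eqref{lower} show that $U(x)\ge p$. So $\cC'=\cC\cap\{U\ge p\}$ is compact.

Next put $f=\log R$. The identity $\nabla u\cdot\nabla f=-4u$ shows that $\nabla f$ is tangent to $H$. Differentiating it shows that the normal component of $\nabla\nabla f$ is $-4$, up to terms linear in $\nabla f$. So $\cL f=-4$ restricts to an equation $\nabla_H^2f+b\cdot\nabla_Hf=0$. As $f|_H$ has a minimum at $x$, it is constant near $x$. Thus $\cC'$ is open in $\{u=0\}$, and is a closed smooth hypersurface.

For small $t>0$, the flow of $\nabla u/|\nabla u|^2$ carries $\cC'$ to an open and closed subset of $D\cap\{u=t\}$. That level set is connected, so the image is all of it. Letting $t\to0$ gives $\partial D=\cC'$.

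We now have $\Psi=1$ on $Z_0\cup\partial D$, so $\Psi\equiv1$ on $D$ by \eqref{harm}. Then \eqref{dPsi} gives $U=p$ and $W=q$ on $D$, and by analyticity on $M$. This proves (I).

\section{Explicit solutions}\label{explicit}

We now prove (IV). We first present the solutions, then derive them, and then show that they lie outside the wrapped-brane classes.

\subsection{A family on $S^2\times S^2\times T^4$}

Fix $a_1,a_2>0$ with $a_1+a_2=1$. Let $z_1,z_2$ be complex coordinates on a flat $T^4$, and take
\begin{equation}
\dd s_4^2=\sum_{i=1}^2\frac{\dd\theta_i^2+\sin^2\theta_i\,\dd\phi_i^2}{4a_i},\qquad
\vol_i=\frac{\sin\theta_i}{4a_i}\,\dd\theta_i\wedge\dd\phi_i .
\end{equation}
With $J_1+\ii J_2=\dd z_1\wedge\dd z_2$, the flux \eqref{F0} is
\begin{equation}
G_0=2\vol_1\wedge\vol_2+\re(b\wedge\dd z_1\wedge\dd z_2),\qquad b=2\sqrt{a_1}\,\vol_1-2\ii\sqrt{a_2}\,\vol_2 .
\end{equation}
Let $k=\partial_{\phi_1}-\partial_{\phi_2}$, with dual one-form $k^\flat$ and norm $|k|$ taken in $\dd s_4^2$. Then
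\begin{equation}\label{mu}
i_kb=\dd\mu,\qquad \dd k^\flat=2\re(\bar\mu\,b),\qquad
\mu=\frac{\cos\theta_1}{2\sqrt{a_1}}+\frac{\ii\cos\theta_2}{2\sqrt{a_2}} .
\end{equation}
For a real constant $\kappa$ define
\begin{equation}\label{data}
\begin{gathered}
N=1+\kappa^2|k|^2,\qquad \cA=\kappa N^{-1}k^\flat,\qquad b_h=b-\kappa\,\cA\wedge\dd\mu,\\
Dz=\dd z_1+\ii\kappa\bar\mu\,\dd\bar z_2,\qquad j_D=\tfrac\ii2Dz\wedge D\bar z,\qquad j_2=\tfrac\ii2\dd z_2\wedge\dd\bar z_2 .
\end{gathered}
\end{equation}
The new solutions are
\begin{equation}\label{new}
\begin{aligned}
\dd s^2&=N^{1/3}\left[\dd s^2(AdS_3)+\dd s_4^2-N\cA^2+|\dd z_2|^2+N^{-1}|Dz|^2\right],\\
G&=2\vol_1\wedge\vol_2+\re(b_h\wedge Dz\wedge\dd z_2)+\dd\cA\wedge j_D .
\end{aligned}
\end{equation}
Every ingredient is a globally defined smooth tensor on $S^2\times S^2\times T^4$. The internal metric is positive definite because $\kappa^2|k|^2<N$. The flux is purely magnetic.

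\subsection{Derivation and supersymmetry}

We use the standard relation between M-theory on $T^2$ and type IIB on a circle \cite{bho}. Consider a type IIB solution with constant axio-dilaton $\tau=\ii$, five-form $F_5$ and complex three-form $\cG$, invariant under $\cK=\partial_x$. Write
\begin{equation}
\dd s_{10}^2=\dd s_9^2+N(\dd x+\cA)^2,\qquad \cG=\cG_h+(\dd x+\cA)\wedge i_\cK\cG .
\end{equation}
With suitable normalisations of $F_5$ and $\cG$, it is locally equivalent to the eleven-dimensional solution
\begin{equation}\label{dict}
\begin{gathered}
\dd s^2=N^{1/3}\dd s_9^2+N^{-2/3}|Dz|^2,\qquad \dd Dz=\ii\,\overline{i_\cK\cG},\\
G=i_\cK F_5+\re(Dz\wedge\cG_h)+\dd\cA\wedge\tfrac\ii2Dz\wedge D\bar z .
\end{gathered}
\end{equation}
Killing spinors with vanishing Lie derivative along $\cK$ correspond to Killing spinors independent of $z$ \cite{hassan,klmo}. Other orientation conventions can affect only the sign of $\kappa$ below and the overall chirality.

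Read from eleven dimensions to ten with $z=z_1$, this maps the product solution to $AdS_3\times S^2\times S^2\times\mathbb R^2\times\mathbb R_x$ with
\begin{equation}
\cG=b\wedge\dd z_2,\qquad F_5=2(1+\star_{10})\,\dd x\wedge\vol_1\wedge\vol_2 .
\end{equation}
Following \cite{lm}, we return to eleven dimensions along $\cK=\partial_x+\kappa k$. Equivalently, we substitute $\phi_1\to\phi_1+\kappa x$ and $\phi_2\to\phi_2-\kappa x$. The metric $\dd x^2+\dd s_4^2$ becomes $\dd s_4^2+2\kappa k^\flat\dd x+N\dd x^2$, which gives $N$ and $\cA$ as in \eqref{data}. The three-form becomes $(b+\kappa\,\dd x\wedge\dd\mu)\wedge\dd z_2$, so
\begin{equation}
i_\cK\cG=\kappa\,\dd\mu\wedge\dd z_2,\qquad \cG_h=b_h\wedge\dd z_2 .
\end{equation}
The electric part of $F_5$ is proportional to $\vol(AdS_3)\wedge j_2$ and has no leg along $\cK$. Hence $i_\cK F_5=2\vol_1\wedge\vol_2$, and no electric flux is generated. Substituting in \eqref{dict} gives \eqref{new}.

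By appendix A, the four Killing spinors of the product are constant on $T^4$ and form the $(\mathbf2,\mathbf2)$ of $SU(2)\times SU(2)$. Two of them are invariant under $k$, and these survive the dualities. The resulting spinors are smooth on $S^2\times S^2$ and invariant under translations of $T^4$, so they are globally defined. The $AdS_3$ factor plays no part in the dualities, so they have the same chirality. For $\kappa\ne0$ the warp factor is not constant, and (II) and (III) show that the supersymmetry is exactly $\cN=(2,0)$.

\subsection{Comparison with the wrapped-brane classes}

In every $AdS_3$ class of \cite[section 6]{gmmw} there is, at generic points, a non-zero one-form $\alpha$ with $\alpha\wedge G=0$. The flux \eqref{new} admits no such form at any point.

To see this, note that $\alpha$ cannot have an $AdS_3$ component, and grade internal forms by the number of legs along $Dz$, $\dd z_2$ and their conjugates. The part of $\alpha\wedge G$ with one such leg shows that $\alpha$ lies along $S^2\times S^2$. The part with two such legs then gives $\alpha\wedge\re b_h=\alpha\wedge\operatorname{Im}b_h=0$. But
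\begin{equation}
\re b_h\wedge\operatorname{Im}b_h=-4N^{-1}\sqrt{a_1a_2}\;\vol_1\wedge\vol_2\neq0,
\end{equation}
so $\alpha=0$. The solutions are therefore not co-associative, even locally. By (I) they belong to case (c), which also excludes the K\"ahler four-cycle class. This proves (IV).

The deformation is non-trivial, since the ratio of the largest to the smallest value of $\ee^{6\Delta}=N$ is $1+\kappa^2/4a_1a_2$. By \eqref{exact} below, the class $[G]$ does not depend on $\kappa$. Its periods can be quantised. For example, take $a_1$ rational, and let the real and imaginary parts of $z_1$ and $z_2$ have periods $1$, $\sqrt{a_1a_2}$, $\pi\sqrt{a_1}$ and $\pi\sqrt{a_2}$. All periods of $G$ are then rational multiples of $\pi^2$, and an overall rescaling makes them integral.

\section{Conclusions}

We have determined how far the wrapped-brane description of \cite{gmmw} captures magnetic $AdS_3$ compactifications with extended supersymmetry. If the spinors have a constant stabiliser, or merely avoid one of $G_2$ and $SU(4)$, the co-associative class is the only possibility. In particular, since $\beta>0$ is an open condition, a small smooth deformation of a compact co-associative solution and its two Killing spinors stays in that class as long as the flux stays magnetic. When both stabilisers occur the description fails, and \eqref{new} shows that it already fails with four supercharges.

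Compactness is essential. A magnetic $AdS_4$ solution foliated by $AdS_3$ has non-chiral supersymmetry, but its internal space is not compact.

Two problems remain open. We have not listed all solutions in case (c). We know that the unwarped ones are locally $AdS_3\times S^2\times S^2\times CY_2$, and that in the others every maximum of the warp factor is a $G_2$ point. We do not know whether \eqref{new} gives all the warped ones. Our arguments also need two Killing spinors, so they do not classify compact magnetic solutions with $\cN=(1,0)$ supersymmetry.

\appendix

\section{Killing spinors of the product solutions}

Consider the products of section \ref{unwarped}. By \eqref{Qeq} and \eqref{proj}, Killing spinors are the sections of $E=E^+\oplus E^-$ that are parallel for $\nabla_X-T_X$, where $T_X=Q\gamma_X|_E$.

Take $a_1a_2\ne0$. Let $s_\pm$ and $s'_\pm$ be unit parallel spinors on $CY_2$ on which $\sqrt{a_1}J_1\mp\sqrt{a_2}J_2$ acts as $2\ii$ and $-2\ii$ respectively. They form two orthonormal bases of one doublet, with
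\begin{equation}
|\langle s_+,s_-\rangle|^2=|\langle s'_+,s'_-\rangle|^2=a_1,\qquad
|\langle s'_+,s_-\rangle|^2=|\langle s_+,s'_-\rangle|^2=a_2 .
\end{equation}
Let arrows denote the eigenvalues $\pm\ii$ of $\vol_1$ and $\vol_2$. Then
\begin{equation}\label{basis}
E^+_{\mathbb C}=\mathrm{span}\{|{\downarrow\uparrow}\rangle s_+,\ |{\uparrow\downarrow}\rangle s'_+\},\qquad
E^-_{\mathbb C}=\mathrm{span}\{|{\uparrow\uparrow}\rangle s_-,\ |{\downarrow\downarrow}\rangle s'_-\}.
\end{equation}

If $X$ is tangent to $CY_2$, then $\gamma_X$ reverses the four-dimensional chirality and $T_X=0$. If $X$ and $X'$ are tangent to the $i$-th sphere, they flip the $i$-th arrow, and $T_XT_{X'}=-a_i\gamma_X\gamma_{X'}$. For orthonormal $X,X'$ the curvature of $\nabla-T$ is then
\begin{equation}
\tfrac12(4a_i)\gamma_X\gamma_{X'}+[T_X,T_{X'}]=0 .
\end{equation}
If $X$ and $X'$ are tangent to different spheres, the two orderings involve opposite products of overlaps. For instance,
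\[
\langle s'_-,s_+\rangle\langle s_+,s_-\rangle+\langle s'_-,s'_+\rangle\langle s'_+,s_-\rangle=\langle s'_-,s_-\rangle=0 .
\]
Since $\gamma_X$ and $\gamma_{X'}$ anticommute, $T_X$ and $T_{X'}$ commute. The connection is thus flat, and there are four Killing spinors, all parallel along $CY_2$. By \eqref{basis} their weights under the isotropy torus of $SU(2)\times SU(2)$ are $(\pm\frac12,\pm\frac12)$, so they form a $(\mathbf2,\mathbf2)$.

The bilinear $\sigma$ is an equivariant map from $\mathrm{Sym}^2(\mathbf2,\mathbf2)=(\mathbf1,\mathbf1)\oplus(\mathbf3,\mathbf3)$ to functions on $S^2\times S^2$. The singlet maps to a constant, which vanishes by \eqref{eigen}. The traceless part of the projector onto a two-plane in $\mathbb R^4$ is proportional to the tensor product of the self-dual and anti-self-dual parts of its area form. So for any pair of spinors, $u\propto\cos\theta_1\cos\theta_2$ with respect to suitable axes. At $\theta_1=\theta_2=\pi/2$ both $u$ and $\dd u$ vanish, and $\beta=\pi/2$.

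For $a_2=0$, replace $|{\uparrow}\rangle s_\pm$ and $|{\downarrow}\rangle s'_\pm$ in the last two factors of \eqref{basis} by the two parallel spinors of $CY_3$. The same calculation gives four Killing spinors, parallel along $CY_3$. Then $u$ is a function on the sphere of radius $\frac12$ with $\nabla^2u=-8u$. So $u=p\cos\theta$ for some axis and some constant $p\ge0$. It follows that $U=p$, and $\beta$ is constant.

\section{Checks of the new solutions}

The following direct calculations are independent of the duality argument and confirm the signs and coefficients in \eqref{new}. A subscript $0$ refers to the metric at $\kappa=0$.

We have $\dd j_D=\kappa\re(\dd\mu\wedge Dz\wedge\dd z_2)$. Using \eqref{mu},
\begin{equation}\label{exact}
G=G_0+\kappa\,\dd\big[k^\flat\wedge(N^{-1}j_D-j_2)\big],
\end{equation}
so $\dd G=0$. The real and imaginary parts of $b_h$ are decomposable, so $b_h\wedge\bar b_h=0$ and hence $G\wedge G=0$.

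Let $\star'$ be the Hodge star of $\dd s_4^2-N\cA^2$, in which the length of $k$ is scaled by $N^{-1/2}$. Then $N^{1/2}\star'b_h=\star_0b$ and $N^{3/2}\star'\dd\cA=\kappa\star_0\dd k^\flat$. With \eqref{mu} this gives $\ee^{3\Delta}\star_8G=\star_0G_0$, which is closed. This is the rest of the four-form equation.

In the metric on $M$, the three terms of $G$ are orthogonal, with squared norms
\begin{equation}
4N,\qquad 8N-2\kappa^2|\dd\mu|_0^2,\qquad \kappa^2|\dd k^\flat|_0^2-N^{-1}|\dd N|_0^2 .
\end{equation}
Since $\nabla_0^2|k|^2=|\dd k^\flat|_0^2-2|\dd\mu|_0^2$, we get $|F|^2=12+\nabla_0^2\log N$. On $k$-invariant functions on $S^2\times S^2$ one has $\cL=\nabla_0^2$, so this is the second equation in \eqref{eom}.

Finally, the functions
\begin{equation}
u=\cos\theta_1\cos\theta_2,\qquad
w=\Big(1+\frac{\kappa^2}{4a_1a_2}\Big)^{1/2}\sin\theta_1\sin\theta_2\,\ee^{\ii(\phi_1+\phi_2)}
\end{equation}
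satisfy \eqref{eigen} and \eqref{orth} with $U^2+W^2=N$. They give $\beta=0$ at the four poles. They give $\beta=\pi/2$ at $\theta_1=\theta_2=\pi/2$, where $N$ is largest, as section \ref{maxwarp} requires.

\begin{thebibliography}{99}
\bibitem{mald} J.~Maldacena, \emph{The large $N$ limit of superconformal field theories and supergravity}, hep-th/9711200.
\bibitem{gmmw} J.~P.~Gauntlett, O.~A.~P.~Mac Conamhna, T.~Mateos and D.~Waldram, \emph{AdS spacetimes from wrapped M5 branes}, hep-th/0605146.
\bibitem{gmsw} J.~P.~Gauntlett, D.~Martelli, J.~Sparks and D.~Waldram, \emph{Supersymmetric $AdS_5$ solutions of M-theory}, hep-th/0402153.
\bibitem{llm} H.~Lin, O.~Lunin and J.~Maldacena, \emph{Bubbling AdS space and 1/2 BPS geometries}, hep-th/0409174.
\bibitem{owy} E.~\'O Colg\'ain, J.-B.~Wu and H.~Yavartanoo, \emph{On the generality of the LLM geometries in M-theory}, arXiv:1010.5982.
\bibitem{gmps} M.~Gabella, D.~Martelli, A.~Passias and J.~Sparks, \emph{$\cN=2$ supersymmetric $AdS_4$ solutions of M-theory}, arXiv:1207.3082.
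\bibitem{ms} D.~Martelli and J.~Sparks, \emph{$G$-structures, fluxes and calibrations in M-theory}, hep-th/0306225.
\bibitem{fmo} P.~Figueras, O.~A.~P.~Mac Conamhna and E.~\'O Colg\'ain, \emph{Global geometry of the supersymmetric $AdS_3/CFT_2$ correspondence in M-theory}, hep-th/0703275.
\bibitem{cm} A.~Conti and N.~T.~Macpherson, \emph{$\cN=(4,4)$ supersymmetric $AdS_3$ solutions in $d=11$}, arXiv:2408.17303.
\bibitem{ash} A.~Ashmore, \emph{$N=(2,0)$ $AdS_3$ solutions of M-theory}, arXiv:2209.10680.
\bibitem{gkw} J.~P.~Gauntlett, N.~Kim and D.~Waldram, \emph{M-fivebranes wrapped on supersymmetric cycles}, hep-th/0012195.
\bibitem{gmmw2} J.~P.~Gauntlett, O.~A.~P.~Mac Conamhna, T.~Mateos and D.~Waldram, \emph{New supersymmetric $AdS_3$ solutions}, hep-th/0608055.
\bibitem{mns} C.~Matt\'e Gregory, C.~Notman and J.~Sparks, \emph{Localizing $\cN=(2,0)$ $AdS_3$ solutions of M-theory}, arXiv:2610.07153.
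\bibitem{mg} C.~Matt\'e Gregory, \emph{Beyond the polynomial ansatz: regular $AdS_3\times M_8$ solutions of M-theory}, arXiv:2610.20853.
\bibitem{kel} \"O.~Kelekci, Y.~Lozano, J.~Montero, E.~\'O Colg\'ain and M.~Park, \emph{Large superconformal near-horizons from M-theory}, arXiv:1602.02802.
\bibitem{msw} J.~Maldacena, A.~Strominger and E.~Witten, \emph{Black hole entropy in M-theory}, hep-th/9711053.
\bibitem{bps} H.~J.~Boonstra, B.~Peeters and K.~Skenderis, \emph{Brane intersections, anti-de Sitter spacetimes and dual superconformal theories}, hep-th/9803231.
\bibitem{gp} J.~Gutowski and G.~Papadopoulos, \emph{Supersymmetry of AdS and flat backgrounds in M-theory}, arXiv:1407.5652.
\bibitem{lm} O.~Lunin and J.~Maldacena, \emph{Deforming field theories with $U(1)\times U(1)$ global symmetry and their gravity duals}, hep-th/0502086.
\bibitem{bl} E.~M.~Babalic and C.~I.~Lazaroiu, \emph{Internal circle uplifts, transversality and stratified $G$-structures}, arXiv:1505.05238.
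\bibitem{gt} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer.
\bibitem{dk} D.~DeTurck and J.~Kazdan, \emph{Some regularity theorems in Riemannian geometry}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup.\ \textbf{14} (1981) 249.
\bibitem{bho} E.~Bergshoeff, C.~M.~Hull and T.~Ort\'in, \emph{Duality in the type-II superstring effective action}, hep-th/9504081.
\bibitem{hassan} S.~F.~Hassan, \emph{T-duality, space-time spinors and R-R fields in curved backgrounds}, hep-th/9907152.
\bibitem{klmo} \"O.~Kelekci, Y.~Lozano, N.~T.~Macpherson and E.~\'O Colg\'ain, \emph{Supersymmetry and non-Abelian T-duality in type II supergravity}, arXiv:1409.7406.
\end{thebibliography}

\end{document}
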